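\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\irr}{\mathrm{irr}}

\title{Irreducible periodic monodromy in surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which Nielsen--Thurston types must occur along the simple closed curves in the base of a surface bundle over a surface. Our main theorem is that if the base has genus at least three, then some nonseparating simple closed curve has reducible or pseudo-Anosov monodromy, whatever the genus of the fiber. The proof rests on a finiteness theorem for mapping class groups: in genus at least three, a complex linear representation of a finite index subgroup of the pointed mapping class group has finite image as soon as it is finite on the stabilizers of nonseparating based loops. Consequences for representations with finite mapping class group orbit and for quotients of mapping class groups are given. Bases of genus two are not covered.
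\end{abstract}

\section{Introduction}

\subsection{Context}

Let $B$ and $F$ be closed oriented surfaces, of genus $h$ and $g\geq 2$. An oriented $F$-bundle over $B$ is determined by its monodromy $\rho:\pi_1B\to\Mod(F)$. A basic way of altering such a bundle is to cut it over a simple closed curve $c\subset B$ and reglue by a mapping class which commutes with $\rho(c)$. A pseudo-Anosov class commutes with its own powers, and a reducible class commutes with a multitwist. The remaining classes, those which are irreducible and of finite order, have finite centralizer. We call them \emph{rigid}. Can the monodromy of a bundle be rigid along every nonseparating simple closed curve?

This question is part of the study of \emph{totally elliptic} representations, for which every simple closed curve has elliptic image. That condition alone does not force finiteness. Koberda and Santharoubane \cite{KS} constructed linear representations of closed surface groups with infinite image in which every simple closed curve has finite order. Deroin and Tholozan \cite{DT} found nonelementary totally elliptic representations of punctured sphere groups in $PSL_2(\mathbb{R})$.

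The closest finiteness theorems either restrict the target or ask that $h$ be large in terms of it. Biswas, Gupta, Mj and Whang \cite{BGMW} treat $SL_2(\mathbb{C})$. Landesman and Litt \cite{LL} prove that a representation of rank less than $\sqrt{h+1}$ with finite mapping class group orbit has finite image. Hyperbolic groups are treated in \cite{TE}. For a surface bundle, even the action on the homology of the fiber has rank $2g$, and we want a statement in which $g$ is arbitrary and $h$ is fixed.

\subsection{Statements of results}

\begin{theorem}[Main Theorem]\label{main}
Let $h\geq3$ and $g\geq 2$. For every homomorphism $\rho:\pi_1B\to\Mod(F)$ there is a nonseparating simple closed curve in $B$ whose image is reducible or pseudo-Anosov. Equivalently, its image has infinite centralizer.
\end{theorem}

Write $\pi=\pi_1(B,*)$ and $M=\Mod(B,*)$. The group $M$ acts on $\pi$ by automorphisms, and it contains the inner automorphisms. Call $a\in\pi$ \emph{simple} if it is represented by an embedded nonseparating loop through $*$. For $H\leq M$ write $H_a$ for the stabilizer of $a$ in $H$.

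\begin{theorem}\label{linear}
Let $h\geq 3$, let $H\leq M$ have finite index, and let $\Psi:H\to GL_r(\mathbb{C})$ be a homomorphism. If $\Psi(H_a)$ is finite for every simple $a$, then $\Psi(H)$ is finite.
\end{theorem}

There is no condition on $r$, and $H$ is not assumed to be a congruence subgroup.

\begin{cor}\label{orbit}
Let $h\geq3$, let $\Lambda\leq GL_r(\mathbb{C})$, and let $\tau:\pi\to\Lambda$ be a homomorphism whose $\Lambda$-conjugacy class has finite $M$-orbit. If $\tau(a)$ has finite centralizer in $\Lambda$ for every simple $a$, then $\tau$ has finite image.
\end{cor}

\begin{remark}
The paper falls short in two respects. Theorem \ref{main} is not proved for $h=2$; see \S\ref{two}. Also, the outstanding problem about these bundles is whether each of them admits a flat connection (see \cite{BCS}), and that problem is not settled here.
\end{remark}

\subsection{Some examples and interpretation}

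\subsubsection*{Example 1: three-manifolds in the total space}

The part of the bundle lying over a simple closed curve is a mapping torus. By Theorem \ref{main} and Thurston's hyperbolization theorem, when $h\geq 3$ the curve can be chosen nonseparating and such that this three-manifold is hyperbolic or contains an embedded incompressible torus.

\subsubsection*{Example 2: quotients of mapping class groups}

Quantum representations show that the quotient of $\Mod(B)$ by a power of the Dehn twists often has infinite linear representations \cite{Fun}. Theorem \ref{linear} says that this stops once a finite index subgroup of a whole curve stabilizer is killed.

\begin{cor}
Let $h\geq3$. If a normal subgroup $N\leq\Mod(B)$ contains a finite index subgroup of the stabilizer of a nonseparating curve, then every finite dimensional complex representation of $\Mod(B)/N$ has finite image.
\end{cor}

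\begin{proof}
Pull the representation back to $M$. Each $M_a$ maps into the stabilizer of a nonseparating curve, and all such stabilizers are conjugate.
\end{proof}

Some bound on the genus is needed. In genus one, $SL_2(\mathbb{Z})$ maps onto the $(2,3,7)$ triangle group, and curve stabilizers have finite image there.

\subsection{Strategy and organization}

Suppose that $\rho$ is rigid on all nonseparating curves. In \S\ref{rigid} we collect the properties of rigid classes. In \S\ref{finite} we use the action on the circle at infinity to show that $\rho$ has finite mapping class group orbit.

In \S\ref{lin} we prove Theorem \ref{linear}. A representation as in that theorem extends over a finite cover of $\Mbar_{h,1}$. The use of such covers to study representations in which Dehn twists have finite order goes back to \cite{AF,DE}. We show that the Shafarevich morphism of the representation, unless it is constant, would make the cotangent class $\psi$ semiample. A theorem of Keel \cite{Keel} forbids this.

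In \S\ref{proof} we deduce that $\rho$ acts on homology through a finite group of automorphisms of one Riemann surface. We then exclude that possibility with Singerman's list of inclusions among triangle groups \cite{Sin}.

\subsection{Conventions}

Surfaces are connected and oriented, and mapping classes preserve orientation. The identity counts as reducible. Two geodesics \emph{cross} if they meet transversally. A \emph{triangle orbifold} is a hyperbolic sphere with exactly three cone points. We use \cite{FM} for standard facts about mapping class groups.

\section{Rigid mapping classes}\label{rigid}

\subsection{Basic properties}

\begin{defi}
A mapping class is \emph{rigid} if it has finite order and preserves no nonempty essential multicurve up to isotopy.
\end{defi}

There are finitely many conjugacy classes of rigid elements, since this is true of all elements of finite order. Write $\bar\alpha\in Sp_{2g}(\mathbb{Z})$ for the action of $\alpha\in\Mod(F)$ on $H_1(F;\mathbb{Z})$. The following facts are classical; compare \cite{Gil}.

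\begin{lem}\label{basic}
Let $\alpha$ be rigid.
\begin{enumerate}
\item[(a)] It has a unique fixed point $X_\alpha$ in Teichm\"uller space, and $X_\alpha/\langle\alpha\rangle$ is a triangle orbifold.
\item[(b)] It preserves no nonempty geodesic lamination on $X_\alpha$.
\item[(c)] The eigenvalues of $\bar\alpha$ are simple and different from $1$.
\item[(d)] The Jacobian of $X_\alpha$ is the only fixed point of $\bar\alpha$ in Siegel space.
\end{enumerate}
In particular, the centralizers of $\alpha$ in $\Mod(F)$ and of $\bar\alpha$ in $Sp_{2g}(\mathbb{Z})$ are finite.
\end{lem}

\begin{proof}
(a) By Nielsen's theorem $\alpha$ is an isometry of some hyperbolic structure $X$. If the quotient were not a triangle orbifold, it would contain a simple closed curve bounding no disc with at most one cone point. The preimage of that curve would reduce $\alpha$. The fixed set of $\alpha$ is the Teichm\"uller space of the quotient, which is therefore a point.

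(b) An invariant lamination has a minimal sublamination, and this carries a transverse measure. Summing over its orbit gives a nonzero invariant measured lamination. An earthquake along the latter produces a second fixed point of $\alpha$.

(c) The invariant part of the homology is that of the quotient sphere, so it vanishes. Any other eigenspace is the first homology of a nontrivial rank one local system on the sphere, punctured at those $n\leq3$ cone points where the local monodromy is nontrivial. Its dimension is $n-2\leq1$.

(d) A fixed point is an invariant Lagrangian subspace of $H_1(F;\mathbb{C})$ on which the Hermitian intersection form is positive. By (c) it is a sum of eigenlines. It must consist of all the eigenlines on which that form is positive, since there are exactly $g$ of them.

Finally, each centralizer fixes the unique fixed point, and both actions are proper.
\end{proof}

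\subsection{Crossing geodesics}

Fix a rigid class $\alpha$ and identify the universal cover of $X_\alpha$ with $\mathbb{H}^2$. The lifts of the powers of $\alpha$ form a cocompact triangle group $\Delta$.

\begin{lem}\label{cross}
For any two complete geodesics $\ell,\ell'$ in $\mathbb{H}^2$ there is $\delta\in\Delta$ such that $\delta\ell'$ crosses $\ell$.
\end{lem}

\begin{proof}
Suppose not. Partition the orbit $\Delta\ell$ into classes under the equivalence relation generated by crossing. For a class $\mathcal{C}$, let $K_\mathcal{C}$ be the closed convex hull of its union. We use the following observation: if a geodesic $n$ crosses no member of $\mathcal{C}$, then $K_\mathcal{C}$ lies in one closed half-plane bounded by $n$. Indeed, either $\mathcal{C}=\{n\}$, or each member is disjoint from $n$, and then two members which cross lie on the same side of $n$.

Taking $n=\ell'$ shows that no $K_\mathcal{C}$ is all of $\mathbb{H}^2$. So each $K_{\mathcal{C}}$ has at least one boundary geodesic. (If $K_\mathcal{C}$ is a single geodesic, we count it as its own boundary.)

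A boundary geodesic of $K_\mathcal{C}$ crosses no member of $\mathcal{C}$. By the observation, it also crosses no member $n$ of another class. By the observation once more, it crosses no boundary geodesic of any $K_{\mathcal{C}'}$. The closure of the set of all boundary geodesics is thus a nonempty $\Delta$-invariant lamination, contrary to Lemma \ref{basic}(b).
\end{proof}

\section{Finiteness of the orbit}\label{finite}

\subsection{Boxes}

A \emph{box} is a product $Q=J_1\times J_2$ of disjoint closed arcs in $\partial\mathbb{H}^2$. The two components of the complement of $J_1\cup J_2$ are its \emph{gaps}. Let $L(Q)$ be its Liouville measure \cite{Bon}, given in the upper half-plane by integrating $dx\,dy/(x-y)^2$. This measure is invariant under isometries. It tends to $0$ exactly when the distance between the half-planes over $J_1$ and $J_2$ tends to infinity. It tends to infinity exactly when the same happens for the half-planes over the gaps.

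\begin{lem}\label{box}
There are $\epsilon,R>0$, depending only on $\Delta$, with the following property. If $L(Q)\leq\epsilon$ and $L(Q')\geq R$, then some $\delta\in\Delta$ carries the closures of the two gaps of $Q'$ into different gaps of $Q$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $Q_n,Q_n'$ with $L(Q_n)\to0$ and $L(Q_n')\to\infty$. We may move $Q_n$ and $Q_n'$ independently by $\Delta$.

By cocompactness, move $Q_n$ so that the midpoint of the common perpendicular of the half-planes over its two arcs stays in a compact set. Along a subsequence these arcs converge to the two endpoints of a geodesic $\ell$. In the same way, we may assume that the closed gaps of $Q_n'$ converge to the two endpoints of a geodesic $\ell'$.

By Lemma \ref{cross}, some $\delta\ell'$ crosses $\ell$. This $\delta$ has the required property for all large $n$, a contradiction.
\end{proof}

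\subsection{Cosets consisting of periodic classes}

\begin{prop}\label{coset}
If $\alpha$ is rigid, there are only finitely many $\beta\in\Mod(F)$ such that $\alpha^k\beta$ has finite order for every $k\in\mathbb{Z}$.
\end{prop}

\begin{proof}
Let $c\in\pi_1F$ be nontrivial, and write $l(c)$ for the length of its geodesic in $X_\alpha$. Choose $x\in\partial\mathbb{H}^2$ not fixed by $c$. The fixed points of $c$ bound a closed arc which does not contain $x$. Let $Q_c$ be the product of this arc with the disjoint arc from $x$ to $cx$. Then $L(Q_c)=l(c)$, as one sees by taking $c$ to be a dilation and integrating over $[-\infty,0]\times[1,e^{l(c)}]$. Subdivide $Q_c$ into $N_c$ boxes, each of measure at most $\epsilon$.

Let $\beta$ be as in the statement, and let $\tilde\beta$ be the homeomorphism of $\partial\mathbb{H}^2$ induced by a lift of $\beta$. The box $\tilde\beta Q_c$ is of the same form for the element $\beta_*c$, so it has measure $l(\beta_*c)$. We claim that
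\begin{equation}\label{bound}
l(\beta_*c)<RN_c .
\end{equation}

If not, one of the small boxes $Q$ has $L(\tilde\beta Q)\geq R$. Let $I_1,I_2$ be the gaps of $Q$. By Lemma \ref{box} there is $\delta\in\Delta$ such that $f=\delta\tilde\beta$ maps $\overline{I}_1$ and $\overline{I}_2$ into different gaps of $Q$. Hence
\[
f^2(\overline{I}_i)\subset I_i\qquad(i=1,2).
\]
As $f^2$ preserves orientation, $f^{-2}$ maps each of the two arcs of $Q$ into itself. So $f^2$ has at least four fixed points, and it is not the identity.

On the other hand, $f$ is induced by a lift of some $\alpha^k\beta$. This class has finite order, so it is an isometry of some hyperbolic structure. Therefore $f$ is topologically conjugate to a M\"obius transformation. This is a contradiction, and (\ref{bound}) follows.

Apply (\ref{bound}) to a finite filling set of curves. Their total length is a proper function on Teichm\"uller space. So $\beta^{-1}X_\alpha$ lies in a compact set independent of $\beta$, and there are finitely many such $\beta$.
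\end{proof}

\subsection{The orbit}\label{gens}

Present $B$ as a regular $4h$-gon with opposite sides identified, and let $*$ be its center. The $2h$ segments joining the midpoints of opposite sides give simple elements $c_1,\dots,c_{2h}$. These generate $\pi$, since the complement of their union is a disc. Any two of them cross exactly once. So for $i\geq2$ and $k\in\mathbb{Z}$, the element $c_1^kc_i$ is freely homotopic to the image of $c_i$ under a power of the Dehn twist about $c_1$. In particular it is freely homotopic to a nonseparating simple closed curve.

\begin{prop}\label{finorb}
Let $h\geq 2$. Up to conjugation, only finitely many homomorphisms $\rho:\pi\to\Mod(F)$ are rigid on all nonseparating simple closed curves. In particular, each of them has finite $M$-orbit up to conjugation.
\end{prop}

\begin{proof}
After conjugating, $\rho(c_1)$ belongs to a fixed finite set of rigid classes. For each choice, Proposition \ref{coset} leaves finitely many possibilities for every $\rho(c_i)$. The last assertion holds because the hypothesis is invariant under $M$.
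\end{proof}

\section{Linear representations of the pointed mapping class group}\label{lin}

\subsection{Results from algebraic geometry}

The first result we need is the existence of the Shafarevich morphism. It is proved in this form by Deng and Yamanoi \cite{DY}, building on Eyssidieux \cite{Eys}; see also Brunebarbe \cite{Bru}.

\begin{theorem}\label{shaf}
Let $X$ be a normal complex projective variety with a semisimple representation of $\pi_1X$ in $GL_r(\mathbb{C})$. There is a morphism $s$ from $X$ to a projective variety with the following property. An irreducible closed subvariety $Z\subset X$ is mapped to a point if and only if the fundamental group of the normalization of $Z$ has finite image in $GL_r(\mathbb{C})$.
\end{theorem}

Let $\psi$ be the class of the cotangent line at the marked point on $\Mbar_{h,1}$. It is the class of the relative dualizing sheaf of $\Mbar_{h,1}\to\Mbar_h$.

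\begin{theorem}[Keel {\cite[\S3]{Keel}}]\label{keel}
Over $\mathbb{C}$, for $h\geq3$, no positive multiple of $\psi$ is base point free.
\end{theorem}

Let $\xi:\Mbar_{h-1,2}\to\Mbar_{h,1}$ be the map which attaches a rational curve with three special points to both marked points, and takes the third point as the new marking.

\begin{lem}\label{pic}
For $h\geq3$, the kernel of $\xi^*$ on the rational Picard group is spanned by $\psi$.
\end{lem}

\begin{proof}
We use the description of these groups, and the standard pullback formulas, from \cite{AC}. A basis for $\mathrm{Pic}(\Mbar_{h,1})_\mathbb{Q}$ is $\lambda,\psi,\delta_{\irr},\delta_1,\dots,\delta_{h-1}$. Here $\delta_i$ is the divisor on which the marked point lies on a side of genus $i$. We have
\[
\xi^*\lambda=\lambda,\qquad \xi^*\psi=0,\qquad \xi^*\delta_i=\delta_{i-1,\{1,2\}},\qquad
\xi^*\delta_{\irr}=\delta_{\irr}-\psi_1-\psi_2+\sum_j\delta_{j,\{1\}} .
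\]
On $\Mbar_{h-1,2}$ with $h\geq 4$, the classes $\lambda,\psi_1,\psi_2$ and the boundary classes form a basis. For $h=3$, the classes $\psi_1,\psi_2$ and the boundary classes form a basis, and $\lambda$ is a combination of boundary classes in which $\delta_{\irr}$ has nonzero coefficient.

Suppose that $x\lambda+y\psi+z\delta_{\irr}+\sum z_i\delta_i$ pulls back to zero. The coefficient of $\psi_1$ gives $z=0$. The coefficient of $\lambda$, or of $\delta_{\irr}$ when $h=3$, then gives $x=0$. The classes $\delta_{i-1,\{1,2\}}$ are distinct basis elements, so every $z_i=0$.
\end{proof}

Finally, let $\Tbar$ be the augmented Teichm\"uller space of $(B,*)$. It has one connected stratum $\mathcal{T}_\sigma$ for each multicurve $\sigma$ in $B\setminus\{*\}$. We use the following facts, for which see \cite{HV}.
\begin{itemize}
\item The stabilizer in $M$ of a point of $\mathcal{T}_\sigma$ contains, with finite index, the abelian group generated by the twists about the components of $\sigma$.
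\item Every point has a neighborhood which is invariant under its stabilizer and disjoint from all its other translates.
\item The quotient $\Tbar/M$ is the coarse space $\overline{M}_{h,1}$. For $\Gamma\leq M$ of finite index, $\Tbar/\Gamma$ is a normal projective variety, finite over $\overline{M}_{h,1}$.
\end{itemize}

\subsection{Proof of Theorem \ref{linear}}

Suppose that $\Psi(H)$ is infinite. The hypothesis on stabilizers persists when we restrict to a finite index subgroup, and when we compose $\Psi$ with a homomorphism defined on its image.

\subsubsection*{Reduction to a semisimple representation}

If the semisimplification of $\Psi$ has infinite image, replace $\Psi$ by it. Otherwise, a finite index subgroup of $H$ has infinite unipotent image. That image is finitely generated and nilpotent, so it maps onto $\mathbb{Z}\subset\mathbb{C}^*$, and we replace $\Psi$ by the resulting character. So we may assume that $\Psi$ is semisimple.

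By Selberg's lemma there is a finite index normal subgroup $\Gamma$ of $M$, contained in $H$, such that $\Psi(\Gamma)$ is torsion free. The restriction of $\Psi$ to $\Gamma$ is still semisimple and has infinite image. It is trivial on every $\Gamma_a$ with $a$ simple.

\subsubsection*{Extension to the compactification}

Let $c$ be an essential, nonperipheral curve in $B\setminus\{*\}$. The component of $B\setminus c$ containing $*$ has positive genus. So the twist about $c$ fixes a simple element, and a power of it lies in $\Gamma\cap\ker\Psi$. It follows that the stabilizer in $\Gamma$ of any point of $\Tbar$ has finite, hence trivial, image under $\Psi$. Therefore
\[
\Tbar/(\Gamma\cap\ker\Psi)\longrightarrow X:=\Tbar/\Gamma
\]
is a connected covering space with deck group $\Psi(\Gamma)$. This gives a semisimple representation of $\pi_1X$ with image $\Psi(\Gamma)$. Let $s$ be the morphism provided by Theorem \ref{shaf}.

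\subsubsection*{The contracted strata}

For $a$ simple, let $\sigma(a)$ consist of the two boundary curves of an annular neighborhood of $a$. A mapping class preserving $\sigma(a)$ preserves the pointed annulus between these curves, so it sends $a$ to $a^{\pm1}$. Hence the stabilizer of $\sigma(a)$ in $\Gamma$ has finite, and so trivial, image under $\Psi$.

Let $Y_a^\circ$ be the image of $\mathcal{T}_{\sigma(a)}$ in $X$, and let $Y_a$ be its closure. The covering above is trivial over $Y_a^\circ$. The fundamental group of a normal irreducible variety is a quotient of that of any nonempty Zariski open subset. So the monodromy is trivial on the normalization of $Y_a$, and $s(Y_a)$ is a point.

The varieties $Y_a$ are the irreducible components of the preimage in $X$ of the image of $\xi$. They are permuted by the finite group $M/\Gamma$.

\subsubsection*{Conclusion}

Let $\mathcal{L}$ be the pullback by $s$ of a very ample line bundle, and set
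\[
\mathcal{L}'=\bigotimes_{q\in M/\Gamma}q^*\mathcal{L}.
\]
For any finite subset of $X$ there is a section $t$ of $\mathcal{L}$ which vanishes nowhere on it. So the invariant sections $\prod_q q^*t$ have no common zero, and a power of $\mathcal{L}'$ descends to a base point free line bundle $D$ on $\overline{M}_{h,1}$.

Every $q^*\mathcal{L}$ is trivial on every $Y_a$. The morphism defined by $D$ is therefore constant on the image of $\xi$, and $\xi^*D=0$. By Lemma \ref{pic}, $D=y\psi$ for some $y\in\mathbb{Q}$. We have $y\geq0$, since $D$ is nef and $\psi$ has positive degree on the fibers over $\Mbar_h$. Theorem \ref{keel} excludes $y>0$.

Thus $\mathcal{L}'$ is numerically trivial. As each $q^*\mathcal{L}$ is nef, $\mathcal{L}$ is numerically trivial too, and $s$ is constant. Theorem \ref{shaf}, applied to $Z=X$, shows that $\Psi(\Gamma)$ is finite. This contradiction proves Theorem \ref{linear}. \qed

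\subsection{Proof of Corollary \ref{orbit}}

Let $H\leq M$ be the stabilizer of the conjugacy class of $\tau$. It has finite index, and it contains the inner automorphisms. For $\phi\in H$ choose $t_\phi\in\Lambda$ with $\tau\circ\phi=t_\phi\tau t_\phi^{-1}$.

Let $A$ be the linear span of the matrices $\tau(x)$, $x\in\pi$. Conjugation by $t_\phi$ is the unique linear automorphism $\Psi(\phi)$ of $A$ which sends $\tau(x)$ to $\tau(\phi x)$ for all $x$. So $\Psi:H\to GL(A)$ is a homomorphism. If $\phi$ fixes a simple element $a$, then $t_\phi$ lies in the finite centralizer of $\tau(a)$. By Theorem \ref{linear}, $\Psi(H)$ is finite.

Restricting to inner automorphisms, we see that $\tau(\pi)$ is finite modulo its center. The center is finite, since it centralizes $\tau(a)$. \qed

\section{Proof of the main theorem}\label{proof}

\subsection{Strategy}

Suppose that $h\geq3$ and that $\rho$ is rigid on every nonseparating simple closed curve. We first replace $\rho$ by a homomorphism to the automorphism group of a single Riemann surface. We then show that its image is solvable, and descend through three subgroups of prime index. This produces a chain of triangle orbifolds which does not exist.

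\subsection{Reduction to a group of automorphisms}

For a closed Riemann surface $X$ of genus $g$, call $N\leq\Aut(X)$ \emph{triangular} if $X/N$ is a triangle orbifold. A subgroup containing a triangular subgroup is triangular, because the Teichm\"uller space of its quotient is again a point.

\begin{lem}
There are a Riemann surface $X$ of genus $g$ and a homomorphism $\theta:\pi\to\Aut(X)$ such that every nonseparating simple closed curve is sent to a generator of a triangular cyclic subgroup.
\end{lem}

\begin{proof}
Let $\bar\rho:\pi\to Sp_{2g}(\mathbb{Z})$ be the action on homology. Proposition \ref{finorb} and Lemma \ref{basic} verify the hypotheses of Corollary \ref{orbit} with $\Lambda=Sp_{2g}(\mathbb{Z})$. So $\bar\rho(\pi)$ is finite, and it fixes a point of Siegel space. By Lemma \ref{basic}(d), this point is the marked Jacobian of $X_{\rho(a)}$ for every simple $a$.

Put $X=X_{\rho(c_1)}$. By Torelli's theorem, for each simple $a$ there is a biholomorphism $u:X_{\rho(a)}\to X$ which induces $\pm1$ on $H_1(F;\mathbb{Z})$. Then $u\rho(a)u^{-1}$ is an automorphism of $X$. It acts on homology by $\bar\rho(a)$, and it generates a triangular subgroup. Since $\Aut(X)$ acts faithfully on homology and the simple elements generate $\pi$, the homomorphism $\bar\rho$ lifts to the required $\theta$.
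\end{proof}

\subsection{Solvability}

We use the following part of Singerman's classification \cite{Sin}. If one cocompact Fuchsian triangle group is contained in another with index greater than $6$, then its signature and index are among the following.
\[
\begin{array}{c|cccccc}
\text{signature}&(7,7,7)&(2,7,7)&(3,3,7)&(3,8,8)&(4,8,8)&(9,9,9)\\ \hline
\text{index}&24&9&8&10&12&12
\end{array}
\]

\begin{lem}
The group $G=\theta(\pi)$ is solvable.
\end{lem}

\begin{proof}
Let $C=\langle\theta(c_1)\rangle$. The orbifold groups of $X/C$ and $X/G$ are triangle groups, and the first has index $[G:C]$ in the second.

Suppose that $[G:C]\leq6$. The kernel of the action of $G$ on $G/C$ is cyclic. The image of this action has cyclic point stabilizer contained in $S_5$, so its order is at most $6\cdot6<60$. Thus $G$ is solvable.

Otherwise the signature of $X/C$ is in the table. The cyclic group $C$ is generated by three elements with these orders and with trivial product. So each order divides the least common multiple of the other two, and $|C|$ is the least common multiple of all three. This excludes $(2,7,7)$, $(3,3,7)$ and $(3,8,8)$. For $(4,8,8)$ and $(9,9,9)$ the order of $G$ is $96$ or $108$, and $G$ is solvable by Burnside's theorem.

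For $(7,7,7)$ we have $g=3$ and $|G|=168$. So $X$ is the Klein quartic and $G\cong PSL_2(\mathbb{F}_7)$. By \S\ref{gens} and Lemma \ref{basic}(c), each $\theta(c_1^kc_2)$ has six distinct eigenvalues on homology, none equal to $1$. Its order is therefore $7$, the largest order of an element of $G$, and its trace is $-1$. But $\theta(c_1)$ has no invariant vector, so $\sum_{k=0}^6\theta(c_1)^k$ acts as zero, and these seven traces sum to zero. This case therefore does not occur.
\end{proof}

\subsection{Descent through subgroups of prime index}

\begin{lem}\label{sub}
Let $S$ be a compact surface of genus $k\geq1$ with at most one boundary component. Every homomorphism $\pi_1S\to\mathbb{Z}/p$, with $p$ prime, vanishes on a nonseparating simple closed curve and on a subsurface of genus $k-1$ with one boundary component.
\end{lem}

\begin{proof}
The homomorphism is given by intersection with a class in $H_1(S;\mathbb{Z}/p)$. This class is a multiple of the reduction of a primitive integral class, and the latter is represented by a nonseparating simple closed curve $c$. The homomorphism vanishes on $c$ and on all loops disjoint from $c$.
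\end{proof}

\begin{lem}\label{chain}
There is no chain $O_3\to O_2\to O_1\to O_0$ of triangle orbifolds in which each map is a regular orbifold covering of prime degree.
\end{lem}

\begin{proof}
Consider one such covering, of degree $p$. As a map of spheres it is totally ramified over two of the cone points and unramified elsewhere. The third cone point has $p$ preimages, all of them cone points, so $p\leq3$. Counting cone points leaves two possibilities:
\[
(n,n,n)\to(3,3,n)\quad(p=3),\qquad\qquad (q,n,n)\to(2,2q,n)\quad(p=2).
\]
So the source has a repeated period, while the target has either a period $2$ or two periods $3$. An orbifold which is both a source and a target thus has signature $(3,3,n)$ with $n\geq4$, or $(2,n,n)$ with $n\geq5$. This applies to $O_1$ and to $O_2$.

If $O_1=(3,3,n)$, then $O_2=(n,n,n)$. If $O_1=(2,n,n)$, then $n$ is even and $O_2=(n/2,n,n)$. In neither case does $O_2$ have one of the two permitted signatures.
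\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N_0=G$ and $B_0=B$. For $j=0,1,2$, suppose that $B_j\subset B$ is a subsurface of genus $h-j\geq1$, with at most one boundary component, whose fundamental group maps into $N_j$. Then $N_j$ contains the image of a nonseparating simple closed curve. So $N_j$ is triangular, and in particular nontrivial. Being solvable, it has a normal subgroup $N_{j+1}$ of prime index.

Apply Lemma \ref{sub} to $\pi_1B_j\to N_j/N_{j+1}$. It gives a nonseparating simple closed curve and a subsurface $B_{j+1}\subset B_j$ of genus $h-j-1$, both mapping into $N_{j+1}$. The curve shows that $N_{j+1}$ is triangular.

The orbifolds $X/N_j$, for $0\leq j\leq3$, now contradict Lemma \ref{chain}. So some nonseparating simple closed curve has monodromy which is not rigid. By the Nielsen--Thurston classification, that monodromy is reducible or pseudo-Anosov.
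\end{proof}

\section{Bases of genus two}\label{two}

Proposition \ref{finorb} holds for $h=2$. So for each $g$ there are at most finitely many counterexamples to Theorem \ref{main} over a base of genus two, and each has finite mapping class group orbit. The rest of the argument needs $h\geq3$ in Theorem \ref{keel} and Lemma \ref{pic}, and again in order to apply Lemma \ref{sub} three times. We do not know whether Theorem \ref{main} or Theorem \ref{linear} holds for $h=2$.

\end{document}
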